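\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Haus}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Zan}{Z^{an}}
\newcommand{\Zalg}{Z^{alg}}
\newcommand{\dv}{\,dvol}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wind}{wind}

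\begin{document}

\title[Pl\"ucker maps and bubbling for the Yang-Mills flow]
{Pl\"ucker maps, winding numbers, and bubbling for the Yang-Mills flow on
K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sibley and Wentworth that the bubbling
set of the Yang-Mills flow on a holomorphic bundle over a compact K\"ahler
manifold coincides, with multiplicities, with the singular set of the
Harder-Narasimhan-Seshadri filtration. The Bochner formula, applied to the
Pl\"ucker maps of the filtration, shows that a rescaled orthogonal splitting
becomes parallel along the flow. This splitting can therefore serve as the
Uhlenbeck gauge. The lost energy is then its winding number, which is read off
from a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the theorem of Sibley and
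Wentworth \cite{SW} that locates the bubbles of the Yang-Mills flow on a
holomorphic vector bundle $\E$ over a compact K\"ahler manifold $(X,\omega)$.
The theorem equates a set defined by analysis with one defined by sheaf theory,
and we begin by recalling both.

The analytic theory starts with Donaldson \cite{Do}, who showed that the flow
$A_t$ issuing from a Chern connection exists for all time. By work of Uhlenbeck
\cite{Uh} and Hong-Tian \cite{HT}, every sequence $t_i\to\infty$ has a
subsequence along which $A_{t_i}$ converges smoothly, up to gauge, outside the
set $\Zan$ where energy concentrates. Using Tian's blow-up analysis \cite{Ti}
and the theory of holomorphic chains \cite{Ki,HS}, Hong and Tian also showed
that the lost energy is carried by a subvariety $\Zan_b\subset\Zan$ of pure
codimension $2$, whose components $Z$ come with integer multiplicities
$m_Z^{an}$.

The sheaf theory starts with a Harder-Narasimhan-Seshadri (HNS) filtration of
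$\E$. Its graded sheaf $\Gr(\E)$ is a sum of stable torsion-free sheaves, and it
fails to be locally free along a subvariety $\Zalg$ of codimension at least $2$.
A component $Z$ of codimension $2$ has a multiplicity $m_Z^{alg}$, the length of
$\Gr(\E)^{**}/\Gr(\E)$ at a generic point of $Z$.

Bando and Siu \cite{BS} constructed Hermitian-Einstein metrics on the stable
summands of $\Gr(\E)^{**}$. We write $H$ for their direct sum and $A_H$ for its
Chern connection, which is an admissible Yang-Mills connection. That $A_H$ is the
limit of the flow outside $\Zan$ was proved by Daskalopoulos-Wentworth \cite{DW1}
for surfaces, and by Jacob \cite{Ja1,Ja2} and Sibley \cite{Si} in all dimensions.
This leaves open where the bubbles are, and the answer is the following.

\begin{theorem}[{Sibley-Wentworth \cite[Thm.\ 1.1]{SW}}]\label{thm:main}
Let $A_t$ be the Yang-Mills flow starting at the Chern connection of a hermitian
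holomorphic bundle $\E$ over a compact K\"ahler manifold.
\begin{enumerate}[(1)]
\item The bubbling set $\Zan$ of every sequence $t_i\to\infty$ equals $\Zalg$.
\item As $t\to\infty$, the connections $A_t$ converge smoothly on $X-\Zalg$, up
to unitary gauge transformations, to the admissible Yang-Mills connection $A_H$
on $\Gr(\E)^{**}$.
\item Every irreducible component $Z$ of $\Zalg$ of codimension $2$ lies in
$\Zan_b$, and $m_Z^{an}=m_Z^{alg}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The case of surfaces is due to Daskalopoulos-Wentworth \cite{DW2}. Collins
and Jacob \cite{CJ} record the inclusion $\Zalg\subset\Zan$, and they prove (1)
assuming certain estimates along the flow.
\item The proof in \cite{SW} rests on a singular Bott-Chern formula, obtained
from Levy's Riemann-Roch theorem \cite{Le} and a study of the Chern currents of
admissible metrics. It also uses resolution of singularities, Thom's
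realization of homology classes, Scheja's extension theorem, a slicing lemma
based on tangent cones, and the structure theory of $\Zan_b$. Later comparisons
of analytic and algebraic multiplicities in related settings \cite{CS,GSTW,Zh}
draw on the formulas of \cite{SW}.
\item The proof below needs none of the tools in (ii). Apart from textbook
material and the existence of the flow, it quotes Theorems \ref{thm:bs},
\ref{thm:compact} and \ref{thm:type}, all of which are also inputs to \cite{SW}.
From the work of Jacob and Sibley we take only the Harder-Narasimhan type of the
limit.
\end{enumerate}
\end{remark}

The main step is to replace the gauge transformations of the compactness theorem
by explicit ones. We regard $A_t$ as the Chern connection of a metric $h_t$ on
$\E$. Let $\E_k$ be the terms of the filtration and $\Q_k=\E_k/\E_{k-1}$. By a
\emph{splitting} we mean a smooth isomorphism
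$\psi=(\psi_k):\bigoplus_k\Q_k\to\E$ over $X-\Zalg$ such that $\psi_k$ takes
values in $\E_k$ and induces on $\Q_k$ multiplication by a positive function.

\begin{theorem}\label{thm:split}
There are splittings $\psi_t$, $t\geq0$, with the following property. If
$A_{t_i}$ converges in the sense of Theorem \ref{thm:compact}, with limit
$A_\infty$ and bubbling set $\Zan$, then $\Zalg\subset\Zan$, and
\[
\psi_{t_i}^*h_{t_i}\lra H,\qquad \psi_{t_i}^*A_{t_i}\lra A_H
\qquad\text{in } C^\infty_{loc}(X-\Zan).
\]
Moreover, $A_\infty$ is gauge equivalent to $A_H$ on $X-\Zan$.
\end{theorem}

What matters is that $\psi_t$ is defined and invertible on all of $X-\Zalg$,
including any bubbling points there. The Chern-Simons formula expresses the lost
energy as the winding number of $\psi_t$. This number vanishes away from $\Zalg$,
and around a component $Z$ it equals $m_Z^{alg}$ up to sign.

The paper is arranged as follows. Section \ref{sec:prelim} fixes definitions and
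states the quoted results. In Section \ref{sec:split} we prove Theorem
\ref{thm:split}. Applying the Bochner formula to the determinant of a subsheaf is
the device by which Hermitian-Einstein bundles are shown to be semistable
\cite[Ch.\ V]{Ko}, and taking limits of normalized holomorphic maps goes back to
Donaldson \cite{Do} (see also \cite{DW1,Ja1,Si}). The determinant maps of the
filtration serve as barriers in \cite{CJ}. Closest to our approach is the work of
Chen and Sun on tangent cones \cite{CS}, where the graded pieces are recovered by
pointwise orthogonal projection. Here the projections are expressed through
globally holomorphic maps, so that one integration by parts controls them all,
with no induction on the filtration.

In Section \ref{sec:compare} we prove Theorem \ref{thm:main}. Chern-Simons forms
are used to compare multiplicities in \cite{DW2,SW,CS,GSTW}. Our computation of
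the winding number is a local case of the method of Atiyah and Hirzebruch
\cite{AH}. The structure theory of $\Zan$ is replaced by an elementary
approximation lemma. It adapts the argument of Hartogs and Rosenthal \cite{HR},
and it is a dual form of Federer's support theorem \cite[4.1.20]{Fe}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian-Einstein metrics and the Yang-Mills flow}

We take $X$ to be connected, of complex dimension $n$. For a Chern connection $A$
put $K_A=\sqrt{-1}\Lambda_\omega F_A$. Degrees are scaled so that the degree of a
bundle is the mean value of $\tr K_A$, and $\mu$ denotes the slope. Adjoints are
written $\dagger$.

For a coherent sheaf $\V$, let $\sing\V$ be the set where $\V$ is not locally
free. We use the following standard facts \cite[Ch.\ V]{Ko}. The set $\sing\V$
has codimension at least $2$ if $\V$ is torsion-free, and at least $3$ if $\V$ is
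reflexive. Saturated subsheaves of a bundle are reflexive. Homomorphisms between
reflexive sheaves extend across subvarieties of codimension at least $2$. The
double dual of a stable sheaf is stable, and the endomorphisms of a stable sheaf
are scalars.

A metric on $\V|_{X-\sing\V}$ is \emph{admissible} if its Chern connection has
$F_A\in L^2$ and $K_A\in L^\infty$. It is \emph{Hermitian-Einstein} if
$K_A=\mu(\V)I$.

\begin{theorem}[{Bando-Siu \cite[Thms.\ 2 and 3]{BS}}]\label{thm:bs}
A stable reflexive sheaf on $X$ has an admissible Hermitian-Einstein metric,
smooth where the sheaf is locally free. A global holomorphic section of a
reflexive sheaf has bounded norm in any admissible metric.
\end{theorem}

The Yang-Mills flow is the equation $\partial_tA_t=-d_{A_t}^*F_{A_t}$. By
\cite{Do} the solution stays in the complex gauge orbit of $A_0$. After pulling
back by the complex gauge transformations, we may therefore regard $A_t$ as the
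Chern connection of a metric $h_t$ on the fixed bundle $\E$. Write $F_t=F_{A_t}$
and $K_t=K_{A_t}$, and take norms with respect to $h_t$. Both $\sup|K_t|$ and
$\|F_t\|_{L^2}$ are nonincreasing \cite{Do}, so
\begin{equation}\label{eqn:bounds}
\sup_X|K_t|+\|F_t\|_{L^2}\leq C .
\end{equation}

\subsection{The HNS filtration and the algebraic singular set}\label{sec:alg}

Fix an HNS filtration $0=\E_0\subset\E_1\subset\dots\subset\E_\ell=\E$. Thus the
quotients $\Q_k=\E_k/\E_{k-1}$ are torsion-free and stable, with nonincreasing
slopes. Put $r_k=\rank\E_k$ and $r=r_\ell$. The \emph{Harder-Narasimhan type}
$\mu_1\geq\dots\geq\mu_r$ is defined by $\mu_j=\mu(\Q_k)$ for
$r_{k-1}<j\leq r_k$. Set
\[
\Gr(\E)=\bigoplus_k\Q_k,\qquad \G=\Gr(\E)^{**},\qquad \Zalg=\sing\Gr(\E).
\]
Then $X-\Zalg$ is exactly the set where the $\E_k$ are all subbundles of $\E$.
Each $\Q_k^{**}$ is given a metric from Theorem \ref{thm:bs}, and $H$ is the
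direct sum metric on $\G$.

Let $\I$ be the ideal sheaf of the reduced subvariety $\Zalg$. The sheaves
$\T_k=\Q_k^{**}/\Q_k$ are supported in $\Zalg$, so they are killed by a power of
$\I$. For a component $Z\subset\Zalg$ of codimension $2$, the \emph{algebraic
multiplicity} is
\begin{equation}\label{eqn:malg}
m_Z^{alg}=\sum_{k}\sum_{j\geq0}\rank_Z\bigl(\I^j\T_k/\I^{j+1}\T_k\bigr),
\end{equation}
where $\rank_Z$ is the generic rank along $Z$. This is the definition in the
erratum to \cite{SW}.

Choose a subvariety $Y\subset\Zalg$ of codimension at least $3$ in $X$ outside of
which
\begin{itemize}
\item the reflexive sheaves $\E_k$ and $\Q_k^{**}$ are locally free;
\item $\Zalg$ is a submanifold of codimension $2$;
\item the sheaves $\I^j\T_k/\I^{j+1}\T_k$ are locally free over $\OO_X/\I$.
\end{itemize}
At a point of $Z-Y$ the sheaf $\G$ is free and $\Gr(\E)$ is not, so
$m_Z^{alg}>0$.

\subsection{Uhlenbeck limits and the analytic singular set}\label{sec:an}

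The \emph{bubbling set} of a sequence $t_i\to\infty$ is
\begin{equation}\label{eqn:zan}
\Zan=\bigcap_{0<\rho\leq\rho_0}\Bigl\{x\in X:\ \liminf_{i\to\infty}
\rho^{4-2n}\int_{B_\rho(x)}|F_{t_i}|^2\dv\geq\varepsilon_0\Bigr\},
\end{equation}
where $\varepsilon_0,\rho_0>0$ are the constants of the $\varepsilon$-regularity
theorem. We write $\Haus^d$ for Hausdorff measure.

\begin{theorem}[Uhlenbeck \cite{Uh}, Hong-Tian \cite{HT}]\label{thm:compact}
Every sequence of times tending to $\infty$ has a subsequence $t_i$ with the
following properties. Its bubbling set $\Zan$ is closed, with
$\Haus^{2n-4}(\Zan)<\infty$ $($it is empty if $n=1)$. There are a hermitian
bundle $E_\infty\to X-\Zan$, a Yang-Mills connection $A_\infty$ on it, and
isometries $\phi_i:E_\infty\to(\E,h_{t_i})$ defined on an exhaustion of $X-\Zan$,
such that $\phi_i^*A_{t_i}\to A_\infty$ in $C^\infty_{loc}(X-\Zan)$.
\end{theorem}

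We call such a subsequence an \emph{Uhlenbeck sequence}. Along it,
$C^\infty_{loc}$ bounds and convergence for tensors built from $\E$ are always
understood after pulling back by $\phi_i$.

\begin{theorem}[Jacob \cite{Ja2}, Sibley \cite{Si}]\label{thm:type}
For every Uhlenbeck sequence, the eigenvalues of $K_{A_\infty}$ are the constants
$\mu_1,\dots,\mu_r$.
\end{theorem}

Let $\lambda_1\geq\dots\geq\lambda_r$ be the eigenvalues of $K_t$, and put
$\delta_t=\sum_j|\lambda_j-\mu_j|$. This function is uniformly bounded by
\eqref{eqn:bounds}, and it tends to zero almost everywhere along every Uhlenbeck
sequence. By dominated convergence,
\begin{equation}\label{eqn:delta}
0\leq\delta_t\leq C,\qquad \lim_{t\to\infty}\|\delta_t\|_{L^1}=0 .
\end{equation}
This is the only use of Theorem \ref{thm:type}.

It remains to recall the terms in part (3) of Theorem \ref{thm:main}. The
\emph{blow-up locus} $\Zan_b$ is the closure of the set of points at which the
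weak limit of the measures $|F_{t_i}|^2\dv$ has positive $(2n-4)$-dimensional
density, while $|F_{A_\infty}|^2\dv$ has density zero. The \emph{analytic
multiplicity} $m_Z^{an}$ is the coefficient of the current of integration $[Z]$
in
\begin{equation}\label{eqn:man}
\lim_{i\to\infty}\frac1{8\pi^2}\bigl(\tr(F_{t_i}\wedge F_{t_i})
-\tr(F_{A_\infty}\wedge F_{A_\infty})\bigr).
\end{equation}
By \cite{Ti,HT} this current is an integral combination of the components of
$\Zan_b$. We do not use that result, since we will compute \eqref{eqn:man}
directly on $X-Y$.

\section{An asymptotically parallel splitting}\label{sec:split}

\subsection{Statement of the estimate}

Theorem \ref{thm:split} follows from one estimate, which says that a holomorphic
map into $\Lambda^s\E$ from a stable sheaf of the largest possible slope becomes a
parallel isometry along the flow.

\begin{proposition}\label{prop:bochner}
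Let $\V$ be a stable reflexive sheaf with an admissible Hermitian-Einstein
metric, and suppose that $\mu(\V)=\mu_1+\dots+\mu_s$. Let
$\tau:\V\to\Lambda^s\E$ be a nonzero holomorphic map, and let $\tau_t$ be the
positive constant multiple of $\tau$ for which the mean value of
$|\tau_t|^2_{h_t}$ is $\rank\V$. Then along any Uhlenbeck sequence, $\tau_{t_i}$
is bounded and
\[
\tau_{t_i}^\dagger\tau_{t_i}\lra I,\qquad \nabla\tau_{t_i}\lra0,
\]
all in $C^\infty_{loc}\bigl(X-(\Zan\cup\sing\V)\bigr)$. Here $\dagger$ and
$\nabla$ are defined by $h_{t_i}$ and the metric of $\V$.
\end{proposition}

We prove this in Section \ref{sec:bochner}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Give each line bundle $L_k=\det\E_k$ a Hermitian-Einstein metric, with
$L_0=\OO_X$. Consider the Pl\"ucker maps
\[
\sigma_k:L_k\lra\Lambda^{r_k}\E,\qquad
\tau_k:L_{k-1}\otimes\Q_k^{**}\lra\Lambda^{r_{k-1}+1}\E .
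\]
On $X-\Zalg$, the map $\sigma_k$ is the top exterior power of the inclusion
$\E_k\subset\E$, and $\tau_k(l\otimes[v])=\sigma_{k-1}(l)\wedge v$ for
$v\in\E_k$. Both are holomorphic and nonzero, and they extend to $X$ by
reflexivity. Their sources are stable, of slopes $\mu_1+\dots+\mu_{r_k}$ and
$\mu_1+\dots+\mu_{r_{k-1}+1}$ respectively. So Proposition \ref{prop:bochner}
applies to both, with the product metric on $L_{k-1}\otimes\Q_k^{**}$. Let
$\sigma_{k,t}$ and $\tau_{k,t}$ be the normalized maps, and put $\sigma_{0,t}=1$.

Let $x\notin\Zan$. Since $\sing L_k$ is empty, $|\sigma_{k,t_i}|(x)\to1$, and
hence $\sigma_k(x)\neq0$. The values of $\sigma_k$ are decomposable by
continuity, so near $x$ they define a holomorphic subbundle of $\E$. This
subbundle and $\E_k$ are saturated and agree on a dense open set, so they are
equal. As this holds for every $k$, we have $x\notin\Zalg$. Thus
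$\Zalg\subset\Zan$. In particular $\sing\Q_k^{**}\subset\Zan$, and the
conclusions of Proposition \ref{prop:bochner} for $\tau_k$ hold on all of
$X-\Zan$.

Now work on $X-\Zalg$, and let
\[
e_{k,t}:L_{k-1}\otimes\E\lra\Lambda^{r_{k-1}+1}\E,\qquad
e_{k,t}(l\otimes v)=\sigma_{k-1,t}(l)\wedge v .
\]
We identify maps $L_{k-1}\otimes U\to L_{k-1}\otimes W$ with maps $U\to W$, and
define
\[
\psi_{k,t}=e_{k,t}^\dagger\,\tau_{k,t}:\Q_k\lra\E .
\]
To see what this map is, let $j:\Q_k\to\E_k\cap\E_{k-1}^\perp$ be the
$h_t$-orthogonal lift. Then $\tau_{k,t}=c\,e_{k,t}\,j$ for a constant $c>0$, and
$e_{k,t}^\dagger e_{k,t}$ is $|\sigma_{k-1,t}|^2$ times the orthogonal projection
onto $\E_{k-1}^\perp$. Therefore
\begin{equation}\label{eqn:psi}
\psi_{k,t}=c\,|\sigma_{k-1,t}|^2\,j,\qquad
\psi_{k,t}^\dagger\psi_{k,t}=|\sigma_{k-1,t}|^2\,\tau_{k,t}^\dagger\tau_{k,t}.
\end{equation}
The first formula shows that $\psi_t=(\psi_{k,t})$ is a splitting whose
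components have mutually orthogonal images. The second then gives
$\psi_{t_i}^\dagger\psi_{t_i}\to I$ in $C^\infty_{loc}(X-\Zan)$, which says that
$\psi_{t_i}^*h_{t_i}\to H$.

Since $\psi_{k,t}$ is a contraction of $\tau_{k,t}$ with $\sigma_{k-1,t}$, the
Leibniz rule shows that $\psi_{t_i}$ is bounded and $\nabla\psi_{t_i}\to0$ in
$C^\infty_{loc}(X-\Zan)$. Hence
\[
\psi_{t_i}^*A_{t_i}-A_H=\psi_{t_i}^{-1}\nabla\psi_{t_i}\lra0 .
\]
Finally, a subsequence of $\phi_i^{-1}\psi_{t_i}$ converges to a parallel
isometry from $(\G,A_H)$ to $(E_\infty,A_\infty)$ over $X-\Zan$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bochner}}\label{sec:bochner}

Put $\Delta=\sqrt{-1}\Lambda_\omega\partial\bar\partial$ and $f=|\tau_t|^2$. The
largest eigenvalue of $K_t$ acting on $\Lambda^s\E$ is
$\lambda_1+\dots+\lambda_s\leq\mu(\V)+\delta_t$. So on $X-\sing\V$ the Bochner
formula for holomorphic sections \cite[Ch.\ III, \S1]{Ko} gives
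\begin{equation}\label{eqn:bochner}
\Delta f=|\nabla\tau_t|^2-\bigl\langle(K_t-\mu(\V))\tau_t,\tau_t\bigr\rangle
\geq|\nabla\tau_t|^2-\delta_tf .
\end{equation}

This inequality holds on all of $X$ in the sense of distributions. Indeed, for
fixed $t$ the function $f$ is bounded, by Theorem \ref{thm:bs} applied to
$\mathcal Hom(\V,\Lambda^s\E)$. The $\epsilon$-neighborhood of the subvariety
$\sing\V$ has volume $O(\epsilon^6)$. Take cut-off functions
$0\leq\chi_\epsilon\leq1$ that vanish near $\sing\V$, equal $1$ outside this
neighborhood, and satisfy
$|d\chi_\epsilon|+|\Delta\chi_\epsilon|\leq C\epsilon^{-2}$. Test
\eqref{eqn:bochner} against $\chi_\epsilon\varphi$, with $\varphi\geq0$ smooth,
and move $\Delta$ onto the test function. The terms containing derivatives of
$\chi_\epsilon$ are $O(\epsilon^4)$, and the claim follows from Fatou's lemma.

By \eqref{eqn:delta} we now have $\Delta f\geq-Cf$ on $X$. Hence
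$e^{Cu}e^{u\Delta}f$ is nondecreasing in $u\geq0$, and since the heat kernel at
time $1$ is bounded,
\[
\sup_Xf\leq C'\int_Xf\dv=C'',
\]
with $C''$ independent of $t$. Integrating \eqref{eqn:bochner} over $X$ then
gives
\begin{equation}\label{eqn:L2}
\|\nabla\tau_t\|_{L^2}^2\leq C''\|\delta_t\|_{L^1}\lra0 .
\end{equation}

The endomorphisms $P_t=\tau_t^\dagger\tau_t$ of $\V$ are thus uniformly bounded,
and $\|\nabla P_t\|_{L^2}\to0$. By Rellich's lemma on compact subsets of
$X-\sing\V$ and the uniform bound, every sequence $P_{t_i}$ has a subsequence that
converges in $L^2(X)$ to an endomorphism $P$ which is parallel on $X-\sing\V$.
Being holomorphic, $P$ extends to an endomorphism of the stable sheaf $\V$, so it
is a scalar. The normalization forces $P=I$. Hence $P_t\to I$ in $L^2$.

Along an Uhlenbeck sequence, the $\tau_{t_i}$ are uniformly bounded and
holomorphic for $\bar\partial$-operators that converge smoothly on
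$X-(\Zan\cup\sing\V)$. By interior elliptic estimates they are bounded in
$C^\infty_{loc}$ there. So $P_{t_i}-I$ and $\nabla\tau_{t_i}$, which tend to zero
in $L^2$, tend to zero in $C^\infty_{loc}$. \qed

\section{Comparison of singular sets}\label{sec:compare}

\subsection{An approximation lemma}

The next lemma allows us to use only test forms that are closed near the bubbling
set. It requires no regularity of that set.

\begin{lemma}\label{lem:approx}
Let $S$ be a relatively closed subset of a ball $B\subset\RR^N$, with
$\Haus^{p+1}(S)=0$. Then every smooth compactly supported $p$-form on $B$ is a
uniform limit of smooth compactly supported $p$-forms that are closed near $S$.
\end{lemma}

\begin{proof}
By linearity, and after cutting off the coordinate functions, we may assume that
the form is $\Omega=f_0\,df_1\wedge\dots\wedge df_p$, where
$f=(f_0,\dots,f_p):B\to\RR^{p+1}$ is smooth with compact support. Then
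$d\Omega=f^*dy$, where $dy$ is the volume form of $\RR^{p+1}$. The set
$f(S)\cup\{0\}$ is compact and has Lebesgue measure zero. Given $\epsilon>0$,
choose $\eta\in C_c^\infty(\RR^{p+1})$ with $0\leq\eta\leq1$, equal to $1$ near
this set, and with support of measure at most $\epsilon^{p+1}$. The smooth vector
field
\[
v(y)=\frac1{|S^p|}\int\frac{y-y'}{|y-y'|^{p+1}}\,\eta(y')\,dy'
\]
has divergence $\eta$. Splitting the integral at $|y-y'|=\epsilon$ gives
$|v|\leq C\epsilon$.

Let $\theta$ be the contraction of $dy$ with $v-v(0)$. Then $d\theta=\eta\,dy$
and $|\theta|\leq2C\epsilon$. Since $\theta$ vanishes at the origin, $f^*\theta$
is supported in $\supp f$. The form $\Omega-f^*\theta$ is within $O(\epsilon)$ of
$\Omega$, and its differential $f^*((1-\eta)\,dy)$ vanishes near $S$.
\end{proof}

\subsection{The winding number of a splitting}

Let $Z$ be a component of $\Zalg$ of codimension $2$, and let $x\in Z-Y$. Choose a
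coordinate ball $B\subset X-Y$ centered at $x$ in which
$\Zalg\cap B=\{z_1=z_2=0\}$. Then $B-Z$ is homotopy equivalent to a small sphere
$S^3$ in the $(z_1,z_2)$-plane. For a smooth map $g:B-Z\to GL(N,\CC)$ put
\[
w(g)=\frac1{24\pi^2}\tr(g^{-1}dg)^3,\qquad \wind(g)=\int_{S^3}w(g).
\]
The form $w(g)$ is closed. The winding number $\wind(g)$ is homotopy invariant,
additive under products and direct sums, and zero if $g$ extends to $B$. It is
$\pm1$ for the standard identification $S^3\cong SU(2)$. In particular, an
isomorphism over $B-Z$ between two bundles defined on $B$ has a winding number,
which may be computed in any trivializations over $B$.

\begin{lemma}\label{lem:wind}
Every splitting $\psi:\G\to\E$ has $\wind(\psi)=\kappa\,m_Z^{alg}$, where
$\kappa=\pm1$ does not depend on $\psi$.
\end{lemma}

\begin{proof}
Let $R=\OO_{X,x}$. Consider finitely generated $R$-modules $M$ that are supported
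on $Z$ and have a free resolution
\[
0\lra C_2\overset{a}{\lra}C_1\overset{b}{\lra}C_0\lra M\lra0 .
\]
Near $x$ and away from $Z$, the $C_j$ form a short exact sequence of bundles.
Choose a smooth right inverse $s$ of $b$ there, and set
\[
\wind(M)=\wind\bigl((a,s):C_2\oplus C_0\to C_1\bigr).
\]
This does not depend on $s$, because the right inverses form a convex set. Nor
does it depend on the resolution. Indeed, every free resolution is the direct sum
of the minimal one and a split exact complex \cite[Thm.\ 20.2]{Ei}, and for the
latter $s$ can be chosen smooth across $Z$.

If $M$ is an extension of two such modules $M'$ and $M''$, the horseshoe lemma
gives a resolution of $M$ whose differentials are block triangular, with
resolutions of $M'$ and $M''$ on the diagonal. Scaling the off-diagonal blocks to
zero is a homotopy through complexes that are exact off $Z$, along which we may
take $s=b^\dagger(bb^\dagger)^{-1}$. Hence $\wind(M)=\wind(M')+\wind(M'')$.

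For $M=R/(z_1,z_2)$ take the Koszul resolution, with $a=(-z_2,z_1)^T$,
$b=(z_1,z_2)$ and $s=(\bar z_1,\bar z_2)^T/(|z_1|^2+|z_2|^2)$. Up to rescaling
and interchanging the columns, $(a,s)$ is the identification $S^3\cong SU(2)$.
Its winding number is a sign $\kappa$. By the choice of $Y$, each stalk
$\T_{k,x}$ is an iterated extension of copies of $R/(z_1,z_2)$. By
\eqref{eqn:malg} there are $m_Z^{alg}$ copies in all, so
$\sum_k\wind(\T_{k,x})=\kappa\,m_Z^{alg}$.

On the other hand,
\[
0\lra\E_{k-1}\overset{a_k}{\lra}\E_k\overset{b_k}{\lra}\Q_k^{**}\lra\T_k\lra0
\]
is a free resolution at $x$. Dividing $\psi_k$ by a positive function does not
change the homotopy class of $\psi$, so we may assume that $b_k\psi_k=I$. The
isomorphisms $\psi^{(k)}=(\psi_1,\dots,\psi_k):\bigoplus_{j\leq k}\Q_j^{**}\to\E_k$
over $B-Z$ satisfy $\psi^{(k)}=(a_k,\psi_k)\circ(\psi^{(k-1)}\oplus I)$.
Therefore $\wind(\psi)=\sum_k\wind(\T_{k,x})$.
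\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first compute the limit of the energy. Write $F_H=F_{A_H}$. Sums over $Z$ run
over the components of $\Zalg$ of codimension $2$.

\begin{proposition}\label{prop:limit}
Let $n\geq2$. As $t\to\infty$, the following limits hold weakly on $X-Y$:
\begin{align}
\tr(F_t\wedge F_t)&\lra\tr(F_H\wedge F_H)+8\pi^2\sum_Zm_Z^{alg}\,[Z],
\label{eqn:current}\\
|F_t|^2\dv&\lra|F_H|^2\dv+8\pi^2\sum_Zm_Z^{alg}\,\Haus^{2n-4}|_Z .
\label{eqn:measure}
\end{align}
\end{proposition}

\begin{proof}
It suffices to prove this along an arbitrary Uhlenbeck sequence. We abbreviate
$A_{t_i}$, $F_{t_i}$, $\psi_{t_i}$ to $A_i$, $F_i$, $\psi_i$. The statement is
local, so we work in a coordinate ball $B\Subset X-Y$ that either misses $\Zalg$
or meets it in $Z\cap B=\{z_1=z_2=0\}$. Put
\[
T_i=\frac1{8\pi^2}\bigl(\tr(F_i\wedge F_i)-\tr(F_H\wedge F_H)\bigr).
\]
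These forms are bounded in $L^1$ by \eqref{eqn:bounds}, and
$\Haus^{2n-3}(\Zan)=0$. By Lemma \ref{lem:approx}, it is therefore enough to find
the limit of $\int\Omega\wedge T_i$ for test forms $\Omega$ of degree $2n-4$ such
that $d\Omega$ has compact support in $B-\Zan$.

Trivialize $\E$ and $\G$ over $B$, so that connections and splittings become
matrices. The Chern-Simons form
$CS(A)=\tr(A\wedge dA+\frac23A\wedge A\wedge A)$ satisfies
\[
d\,CS(A)=\tr(F_A\wedge F_A),\qquad
CS(g^*A)=CS(A)-8\pi^2w(g)+\text{an exact form},
\]
where $g^*A=g^{-1}Ag+g^{-1}dg$. Apply Stokes' theorem on $B$, and then the second
identity with $g=\psi_i$ on $B-\Zalg$, which contains the support of $d\Omega$.
This gives
\begin{equation}\label{eqn:cs}
\int\Omega\wedge T_i=
-\frac1{8\pi^2}\int d\Omega\wedge\bigl(CS(\psi_i^*A_i)-CS(A_H)\bigr)
-\int d\Omega\wedge w(\psi_i).
\end{equation}
The first term on the right tends to zero by Theorem \ref{thm:split}. The second
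depends only on the class of $w(\psi_i)$ in $H^3(B-\Zalg)$.

If $B$ misses $\Zalg$, this group vanishes, and so $T_i\to0$ on $B$. Otherwise,
let $\gamma$ be the pull-back to $B-Z$ of the volume form of total mass $1$ on
$S^3$, under radial projection of $(z_1,z_2)$. By Lemma \ref{lem:wind},
$w(\psi_i)$ is cohomologous to $\kappa\,m_Z^{alg}\gamma$. Stokes' theorem outside
a shrinking tube around $Z$ gives $\int d\Omega\wedge\gamma=\pm\int_Z\Omega$.
Hence $T_i\to\pm m_Z^{alg}[Z]$ on $B$, with a sign that remains to be determined.

For any Chern connection one has the pointwise identity
\[
\tr(F_A\wedge F_A)\wedge\frac{\omega^{n-2}}{(n-2)!}
=\bigl(|F_A|^2-|K_A|^2\bigr)\dv .
\]
By \eqref{eqn:delta}, $|K_{t_i}|^2\to\sum_j\mu_j^2=|K_{A_H}|^2$ in $L^1$. Also,
$\omega^{n-2}/(n-2)!$ restricts to the volume form of $Z$. So the measures
$|F_i|^2\dv$ converge on $B$ to $|F_H|^2\dv$ in the first case, and to
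$|F_H|^2\dv\pm8\pi^2m_Z^{alg}\,\Haus^{2n-4}|_Z$ in the second. The limit is
nonnegative and $Z$ has volume zero in $X$, so the sign is $+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $n=1$, then $\Zalg$ is empty, and so is $\Zan$ because $|F_t|=|K_t|$ is
bounded. Let $n\geq2$, and let $t_i\to\infty$ be any sequence. If $x\notin\Zalg$,
then $F_H$ is smooth near $x$, and \eqref{eqn:measure} gives
\[
\lim_{i\to\infty}\rho^{4-2n}\int_{B_\rho(x)}|F_{t_i}|^2\dv=O(\rho^4)
\]
for small $\rho$. Hence $x\notin\Zan$. Conversely, if $x\notin\Zan$, then the
$\liminf$ in \eqref{eqn:zan} is less than $\varepsilon_0$ for some $\rho$. Pass to
a subsequence that realizes it, and then to an Uhlenbeck subsequence. The bubbling
set of the latter does not contain $x$, so $x\notin\Zalg$ by Theorem
\ref{thm:split}.

(2) By (1) and Theorem \ref{thm:split}, every sequence of times tending to
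$\infty$ has a subsequence along which $\psi_t^\dagger\psi_t\to I$ and
$\psi_t^*A_t\to A_H$ in $C^\infty_{loc}(X-\Zalg)$. These limits therefore hold as
$t\to\infty$. The maps $u_t=\psi_t(\psi_t^\dagger\psi_t)^{-1/2}$ are isometries
$(\G,H)\to(\E,h_t)$ over $X-\Zalg$, and $u_t^*A_t\to A_H$ in
$C^\infty_{loc}(X-\Zalg)$.

(3) By Theorem \ref{thm:split}, every Uhlenbeck limit is gauge equivalent to
$A_H$. At a point of $Z-Y$ the measure $|F_H|^2\dv$ has density zero, since $F_H$
is smooth there, while the limit measure \eqref{eqn:measure} has positive density,
since $m_Z^{alg}>0$. Thus $Z-Y\subset\Zan_b$, and taking closures gives
$Z\subset\Zan_b$. Comparing \eqref{eqn:current} with \eqref{eqn:man} near a point
of $Z-Y$ gives $m_Z^{an}=m_Z^{alg}$.
\end{proof}

\end{document}
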